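# The Sum Capacity of Massive Multi-User MIMO Broadcast Channels with CQI-Only Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract**—In this paper, the sum capacity of the Rayleigh fading broadcast channel with channel quality indicator (CQI) feedback is determined to first order as the number $K$ of users grows, for every fixed signal-to-noise ratio $P$ and every number $M\le K$ of transmit antennas. In each fading block, $K^{o(1)}$ users report $o(\ln K)$ bits each, and the feedback maps and codes are otherwise arbitrary. The capacity is $(1+o(1))M\Psi(\ln K/M,P)$ for an explicit function $\Psi$. For $M\gg\ln K$ it equals $\ln K\cdot\ln(1+P)$, as if a single receiver had $\ln K$ antennas, whereas random beamforming achieves only $\ln K\cdot P/(1+P)$. The two ingredients are 1) a one-bit scheduling method in which users cancel interference with packets *overheard* in other blocks and 2) a *virtual receiver* that is independent of the feedback and yet simulates every user.

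**Index Terms**—User scheduling, massive MIMO, limited feedback, multi-user diversity, random beamforming, sum capacity

## I. Introduction

A base station (BS) with $M$ antennas can serve many users at once only if it knows enough about their channels. User scheduling reduces the cost of this knowledge. In random beamforming (RBF) [2], the BS fixes orthogonal beams and each user reports only a CQI. For fixed $M$ and $K\to\infty$, RBF has the same sum-rate scaling as dirty paper coding with perfect channel state information (CSI). So do semi-orthogonal user selection [3], which needs full CSI, and the method of Lee and Sung [1], which selects users by CQI and then collects CSI from the selected users. For fixed $M$, it is also known that one bit per user is enough [4] and that only a few users need to report [5], [6].

These guarantees say little about massive MIMO, because they need $K$ to be exponentially large in $M$. With fewer users RBF is limited by interference [2], [8], and this weakness motivates [1]. It has been unclear whether the weakness belongs to RBF or to CQI feedback itself. Analyses such as [7] treat particular precoders. The converse of Davoodi and Jafar [9] covers all codes, but it concerns high SNR with a fixed number of users. We know of no earlier result that identifies the capacity under CQI feedback when $M$ is of order $\ln K$ or larger.

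In this paper, we determine this capacity for all array sizes. The answer has two consequences.

- RBF is asymptotically optimal only when $M=o(\ln K)$. For $M\gg\ln K$, it misses the capacity by the factor $(1+1/P)\ln(1+P)$, which is unbounded in $P$.
- No code removes the barrier at $M\approx\ln K$. A sum rate proportional to $M$ requires exponentially many users.

The proposed method superposes thin layers on each beam and ties different blocks together by parity checks. It borrows the use of overheard signals from Maddah-Ali and Tse [10], the matching of fading blocks from ergodic interference alignment [11], and local repair from storage codes [12].

The converse is a cooperative bound in the spirit of Sato [13]. Its core is geometric: we find a random ellipsoid that meets any prescribed set of Gaussian measure about $1/K$, convex or not. This is the direction opposite to Gordon's escape theorem [14]. The proofs use a discrete form of Föllmer's drift [15] and an incremental construction inspired by spin glass optimization [16], [17]. The spectrum of the optimal ellipsoid turns out to be Muraki's monotone Poisson law [18].

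*Notation and Organization:* Rates are in nats. We write $\gamma=\mathcal{CN}(0,I_M)$, $\langle x,u\rangle=u^Hx$, and $\sigma$ for the uniform probability measure on a unit sphere. A Gaussian matrix has i.i.d. $\mathcal{CN}(0,1)$ entries. Symbols introduced in an appendix are local to it. Section II gives the model, Section III the scheduling method, and Section IV the capacity theorem. Section V treats heavier and interactive feedback. Section VI evaluates the formulas, and Section VII concludes.

## II. System Model and Preliminaries

We consider a BS with $M$ antennas and $K$ single-antenna users. User $k$ receives
$$y_k=h_k^Hx+z_k,\qquad z_k\sim\mathcal{CN}(0,1).$$
The channels $h_k\sim\gamma$ are constant over blocks of $T\ge1$ symbols and independent across users and blocks. The average of $\mathbb E\|x\|^2$ over a codeword is at most $P$. User $k$ knows $h_k$, and all terminals share discrete common randomness.

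Before each block, user $k$ computes $F_k\in\{0,\dots,2^b-1\}$ from $h_k$ and the common randomness. The value $0$ means silence. In each block, the expected number of users that are not silent is at most $N$. All terminals learn the feedback.

The BS has an independent message for each user and may code across blocks in any way. Let $C$ be the supremum of the sum rates achievable with vanishing error probability.

**Condition 1 (CQI-only feedback):** $P>0$ is fixed, $K\to\infty$, and
$$1\le M\le K,\qquad 1\le b=o(\ln K),\qquad \ln\ln K\ll\ln N\ll\ln K.$$

The lower bound on $N$ is used only for achievability. The block length $T$ may depend on $K$ arbitrarily.

The *cell* $A_k$ of user $k$ is the set of channel vectors that would have produced its feedback. Given the feedback and the common randomness, the channels are independent with laws $\gamma(\cdot\,|A_k)$. For $0<\vartheta<1$,
$$\sum_k\Pr\{\gamma(A_k)<\vartheta\}\le K2^b\vartheta,\qquad \sum_k\Pr\{\gamma(A_k)<1-\vartheta\}\le 2N/\vartheta. \tag{1}$$
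The first bound holds because a user has at most $2^b$ cells. For the second, $\gamma(A_k)<1-\vartheta$ requires that user $k$ report or that its conditional probability of reporting exceed $\vartheta$. Markov's inequality bounds the latter event.

We use three published results.

- **(T1)** [19] Every law $\nu$ on $\mathbb C^M$ has a coupling of $h\sim\nu$ and $\xi\sim\gamma$ with $\mathbb E\|h-\xi\|^2\le D(\nu\|\gamma)$.
- **(T2)** [20], [21, Thm. 5.17] Let $f$ be 1-Lipschitz in the Frobenius norm. For a Gaussian matrix, each tail of $f$ at distance $u$ from its median is at most $e^{-u^2}$. For a Haar unitary $M\times M$ matrix, each tail at distance $u$ from the mean is at most $e^{-(M-2)u^2/24}$.
- **(T3)** (Strassen; see [22, Thm. 1.27]) Let $\mathcal R$ be a closed relation between Polish spaces, on which $X$ and $Y$ have given laws. Suppose that $\Pr\{X\in A\}\le\Pr\{Y\text{ is related to a point of }A\}+\delta$ for all closed $A$. Then some coupling has $\Pr\{(X,Y)\in\mathcal R\}\ge1-\delta$.

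## III. The Proposed User Scheduling Method

### A. Background

For $\beta>0$ and $p\ge0$, let $s=s(\beta,p)\in(0,\beta]$ be the unique root of
$$s+\ln(1+sp)=\beta. \tag{2}$$
In RBF with $J$ beams, the signal-to-interference-plus-noise ratio (SINR) of a user on a beam exceeds $z$ with probability $e^{-Jz/P}(1+z)^{-(J-1)}$ [2]. Equating this to $1/K$ gives the first-order RBF sum rate $J\ln(1+Ps(\beta,P))$, where $\beta=\ln K/J$. This rate increases with $J$, but only up to $\ln K\cdot P/(1+P)$.

Define
$$v=\frac1{1+sp},\qquad a=1+s-v,\qquad \psi(\beta,p)=\frac{s}{1+sp},\qquad \Psi(\beta,P)=\int_0^P\psi(\beta,p)\,dp.$$
Substitution gives
$$a+v-1-\ln v=\beta,\qquad \frac{a}{1+p(a+v)}=\psi. \tag{3}$$
Both $s$ and $\psi=1/(s^{-1}+p)$ decrease in $p$, so
$$\ln(1+Ps(\beta,P))<\Psi(\beta,P)\le\ln(1+P\beta).$$
By (2), $s/\beta\to1/(1+p)$ as $\beta\to0$, and $s/\beta\to1$ as $\beta\to\infty$. Hence
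$$\Psi\sim\beta\ln(1+P)\quad(\beta\to0),\qquad \Psi\sim\ln\beta\quad(\beta\to\infty). \tag{4}$$

The function $\Psi$ has a simple meaning. Split the power into thin layers. A layer of power $dp$, with power $p$ below it, would carry $\psi\,dp$ per beam if its users knew all higher layers. A user cannot decode those layers in the same block, since it is aligned with only one beam. We let it learn them in other blocks.

### B. The proposed method

Fix $\varepsilon\in(0,1)$, a number $L$ of layers and a prime $q$. Use $J\le M$ antennas, where $J=O(\ln K)$. Put
$$\beta=(1-\varepsilon)\frac{\ln K}{J},\qquad p_l=P\,\frac{L-l+1}{L},$$
and let $a_l,v_l,\psi_l$ be the values of $a,v,\psi$ at $(\beta,p_l)$. *Stream* $(l,m)$, for $l\le L$ and $m\le J$, is sent from antenna $m$ with power $P/(LJ)$.

A user with channel $h$ passes *test* $(l,m)$ if
$$|h_m|^2\ge a_lJ,\qquad \sum_{i\le J,\ i\ne m}|h_i|^2\le v_lJ.$$
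The second event has probability at least $\Pr\{\mathrm{Poisson}(v_lJ)=J\}$. By Stirling's formula and (3), the probability $\rho_l$ of passing satisfies
$$\rho_l\ge \frac{e^{-\beta J}}{e\sqrt J}=\frac{K^{\varepsilon-1}}{e\sqrt J}. \tag{5}$$
Suppose that a passing user has removed layers $1,\dots,l-1$. Its SINR on stream $(l,m)$ is then at least $(P/L)a_l/(1+p_{l+1}a_l+p_lv_l)$. By (3), this supports the rate
$$R_l:=-\ln(1-P\psi_l/L)\ \ge\ P\psi_l/L. \tag{6}$$

Next we construct the parity checks. Let $d=1+\lceil\log_qJ\rceil$, and choose distinct $c_1,\dots,c_J\in\mathbb F_q^d$ with first coordinate $1$. The set of *slots* is $\Gamma=(\mathbb F_q^d)^{L-1}$. For $l<L$, let $c_m^{(l)}\in\Gamma$ have $c_m$ as its $l$-th component and zeros elsewhere.

A *task* is a triple $(l,m,\omega)$ with $\omega\in\Gamma$, and it stands for decoding stream $(l,m)$ in slot $\omega$. There are $V=LJ|\Gamma|=(\ln K)^{O(1)}$ tasks. The *children* of $(l,m,\omega)$ are
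$$(j,\,i,\,\omega+t\,c_i^{(j)}),\qquad j<l,\quad i\le J,\quad t\in\mathbb F_q\setminus\{0\}.$$
Iterating this rule gives the *tree* of a task.

**Lemma 1:** The nodes of a tree lie in distinct slots.

*Proof:* Layers decrease strictly along a path from the root, so each step changes a different component of the slot. The change $tc_i$ determines $t$ and $i$. Hence the slot determines the path. ∎

A *team* is an injective map $\pi$ from tasks to users. We say that $\pi$ *fits* slot $\omega$ in a block if, whenever the tree of a task $u$ has a node $(j,i,\omega)$, user $\pi(u)$ has reported passing test $(j,i)$. By Lemma 1, this asks for at most one test per user.

**Algorithm 1 (Layered scheduling with overhearing):**

0) For each team $\pi$ and each task $u=(l,m,\omega)$, the BS prepares a packet of rate just below $R_l$. For $l<L$, the $q$ packets of stream $(l,m)$ on each line $\{\omega+tc_m^{(l)}:t\in\mathbb F_q\}$ consist of $q-1$ data packets and their XOR. For $l=L$, all packets carry data. A data packet is intended for user $\pi(u)$. Every packet has its own independent Gaussian codebook of length $n$.

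1) In each block, the common randomness assigns to each user, independently, test $(l,m)$ with probability $V\ln K/(K\rho_l)$, and no test with the remaining probability. A user reports one bit if it has a test and passes it.

2) The block is *good* if every test has at least $V$ reports. In a good block, the common randomness selects a uniform slot $\omega$ and then a uniform team $\pi$ among those that fit $\omega$. The BS sends the next $T$ symbols of the $LJ$ codewords of $(\pi,\omega)$. In other blocks it is silent.

3) When all codewords have been sent, user $\pi(u)$ decodes the nodes of the tree of $u$, from the leaves to the root.

**Lemma 2:** For large $K$, Algorithm 1 uses $b=1$ and $N=(\ln K)^{O(1)}$, and it achieves the sum rate
$$(1-o(1))(1-1/q)\,J\sum_{l=1}^LR_l.$$
For $L=1$, the factor $1-1/q$ is absent.

*Proof:* By (5), the probabilities in step 1) sum to less than one for large $K$. The number of reports for a test is binomial with mean $V\ln K$, so $N=LJV\ln K$. By Chebyshev's inequality, a block is bad with probability at most $4LJ/(V\ln K)\le4/\ln K$.

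In a good block, every slot has a fitting team. The users are exchangeable, so the selected pair $(\pi,\omega)$ is uniform over all pairs. As $n\to\infty$, all pairs therefore receive the same share of the good blocks.

Suppose that a user has decoded the children of a node $(l,m,\omega)$ of its tree. The parity checks give it every packet of layers $1,\dots,l-1$ in slot $\omega$, and it subtracts their codewords. It passes test $(l,m)$ in every block assigned to $(\pi,\omega)$, so (6) applies. The packets within a slot are independent, and the remaining interference is Gaussian over the codebook ensemble. Thus the node is decoded with vanishing error probability.

The number of decoding steps does not depend on $n$, so a union bound applies. Finally, at least a fraction $1-1/q$ of the packets in each layer carry data. ∎

**Remark 1 (Delay and signaling):** Algorithm 1 is a capacity construction, and its delay is very large because it cycles through all teams. The receivers need only the pair $(\pi,\omega)$, which takes $(\ln K)^{O(1)}$ bits per block. If the BS must announce it, the cost is negligible once $T$ exceeds every power of $\ln K$.

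## IV. Optimality of the Proposed Method

We first recall the known result for a fixed array.

**Theorem 1** [2]**:** For fixed $M$ and $P$, the sum capacity with perfect CSI and the sum rate of RBF are both $(1+o(1))M\ln\ln K$.

Our main result covers every array size.

**Theorem 2:** Under Condition 1,
$$C=(1+o(1))\,M\,\Psi\!\left(\frac{\ln K}{M},\,P\right),$$
and one-bit reports suffice to achieve this rate. In particular,
$$C=(1+o(1))\,\ln K\cdot\ln(1+P)\qquad\text{if } M/\ln K\to\infty.$$

The converse uses the following notion. A positive definite matrix $\Lambda$ *covers* $h$ if $hh^H\preceq\Lambda$, that is, if $h^H\Lambda^{-1}h\le1$. It *meets* a set if it covers some point of the set. A receiver that observes $\Lambda^{1/2}x$ in unit white noise can simulate any user whose channel is covered. We call a random $\Lambda$ *isotropic* if its law is invariant under unitary conjugation.

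The next three lemmas are proved in Appendices A, B and D.

**Lemma 3 (Virtual receiver):** Let $M\le K$, and put
$$t=\ln(1+N)+\sqrt{\ln K},\qquad B=\ln K+b\ln2+2t.$$
Suppose that an isotropic $\Lambda$ meets each closed set $A$ with $\gamma(A)\ge e^{-B}$ with probability at least $1-e^{-t}$. Then, for fixed $P$,
$$C\le\mathbb E\ln\det\big(I+\tfrac PM\Lambda\big)+O(\sqrt{\ln K}).$$

**Lemma 4 (Dimension-free ellipsoid):** Let $\varepsilon\in(0,1)$, $B\ge B_0(\varepsilon)$ and $t>0$. Let $G$ be a Gaussian $\lceil(1+2\varepsilon)B\rceil\times M$ matrix, with $M$ arbitrary. Then
$$\Lambda=\frac{G^HG}{1-\varepsilon}+\frac{(2B^{1/3}+\sqrt t)^2}{\varepsilon}\,I$$
meets each closed set $A$ with $\gamma(A)\ge e^{-B}$ with probability at least $1-e^{-t}$.

**Lemma 5 (Optimal ellipsoid):** Let $0<\beta'<\beta$ and $\varepsilon\in(0,1)$. There is $c>0$ such that, for all large $M$, some isotropic $\Lambda$ satisfies
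$$\mathbb E\ln\det\big(I+\tfrac PM\Lambda\big)\le M\big(\Psi(\beta,P)+\varepsilon(2+P)\big)$$
and meets each closed set $A$ with $\gamma(A)\ge e^{-\beta'M}$ with probability at least $1-e^{-cM}$.

*Proof of Theorem 2:* Passing to subsequences, we may assume that $\beta_K:=\ln K/M\to\beta_0\in[0,\infty]$.

*i) Achievability:* Since $\psi$ decreases in $p$ and is at most $\beta$, (6) gives $\sum_lR_l\ge\Psi(\beta,P)-P\beta/L$. We apply Lemma 2.

- If $0<\beta_0<\infty$, take $J=M$. After $K\to\infty$, let $L,q\to\infty$ and $\varepsilon\to0$.
- If $\beta_0=0$, take $J=\lceil\ln K/\beta_1\rceil$ for a constant $\beta_1>0$. The same limits give the rate $\ln K\cdot\Psi(\beta_1,P)/\beta_1$. Now let $\beta_1\to0$ and use (4).
- If $\beta_0=\infty$, take $J=M$ and $L=1$. Then $R_1=\ln(1+Ps(\beta,P))\sim\ln\beta_K$, which matches (4).

*ii) Converse for $\beta_0<\infty$:* Under Condition 1, the parameters of Lemma 3 satisfy $t=o(\ln K)$ and $B\sim\ln K$.

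If $\beta_0>0$, apply Lemma 3 with the matrix of Lemma 5, where $\beta_0<\beta'<\beta$. Then let $\beta\downarrow\beta_0$ and $\varepsilon\to0$.

If $\beta_0=0$, use the matrix of Lemma 4. We have $\ln\det(I+X+Y)\le\ln\det(I+X)+\operatorname{tr}Y$ for $X,Y\succeq0$. Together with the inequalities of Hadamard and Jensen, this gives
$$C\le(1+2\varepsilon)B\ln\Big(1+\frac P{1-\varepsilon}\Big)+O_{\varepsilon,P}\big(B^{2/3}+t\big). \tag{7}$$
Let $\varepsilon\to0$ and use (4).

*iii) Converse for $\beta_0=\infty$:* By the Chernoff bound, $\Lambda=(2M+6\ln K)I$ covers each $h_k$ except with probability $K^{-3}$. Apply the bound (9) of Appendix A with this $\Lambda$, without $G$, and with the uncovered users as failures. It gives $C\le M\ln(1+P(2+6\beta_K))+o(1)\sim M\ln\beta_K$. ∎

## V. Extension

The converse also covers *interactive* feedback, such as a quantized version of the two-phase protocol of [1]. Here the BS makes announcements that depend on earlier reports and on the common randomness, but not on the data. We require that the replies of a user take at most $2^b$ values when the other channels and the common randomness are fixed. The parameter $N$ now bounds the expected number of users that ever reply in a block.

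**Theorem 3:** Theorem 2 remains valid for interactive feedback. Moreover, for each $\varepsilon>0$ and $P>0$ there is a constant $c$ such that, for all large $K$, all $M,N\le K$ and all $b$,
$$C\le(1+\varepsilon)(\ln K+b\ln2)\ln(1+P)+c\ln(1+N).$$

*Proof:* Let $A_k$ be the set of channels that give the observed replies to the observed announcements. The event that a given transcript occurs is the product of these sets. Hence the channels are again conditionally independent with laws $\gamma(\cdot\,|A_k)$. The bounds (1) follow as before, after conditioning on the other users' channels.

The converse uses nothing else about the feedback. The displayed bound is (7) with $\varepsilon$ rescaled, and the derivation of (7) holds for all $b$ and $N$. ∎

Thus, when $N=K^{o(1)}$, a second feedback phase can lift the sum rate above $(1+\varepsilon)\ln K\cdot\ln(1+P)$ only if some users send $\Omega(\ln K)$ bits.

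If all $K$ users may report $o(\ln K)$ bits and $M\ge\ln K$, Theorems 2 and 3 give $C=\Theta(\ln K)$. We have not determined the constant in that case.

## VI. Numerical Results

The table lists the limit of the sum rate divided by $\ln K$. The entries are evaluations of the asymptotic formulas, not finite-$K$ simulations.

| $M/\ln K$ | $1/4$ | $1$ | $4$ | $\infty$ |
|---|---|---|---|---|
| Capacity, $P=10$ dB | 0.86 | 1.69 | 2.18 | 2.40 |
| RBF, $P=10$ dB | 0.67 | 0.86 | 0.90 | 0.91 |
| Capacity, $P=20$ dB | 1.41 | 3.09 | 4.14 | 4.62 |
| RBF, $P=20$ dB | 0.91 | 0.98 | 0.99 | 0.99 |

For large arrays, extra power hardly helps RBF, while the capacity keeps growing. With $4\ln K$ antennas, the capacity is already about 90% of its limit.

## VII. Conclusion

We have determined the first-order sum capacity of the MIMO broadcast channel with CQI-only feedback for all array sizes. In a massive array, scheduling among $K$ users is worth exactly $\ln K$ receive antennas. The interference limit of RBF can be removed by coding across blocks, but its logarithmic limit on the number of spatial dimensions cannot. Approaching the capacity with short delay remains open.

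## Appendix A: Proof of Lemma 3

Put $\vartheta=e^{-\sqrt{\ln K}/2}$. In each block, draw $\Lambda$ and a Gaussian matrix $G$ with $\lceil4\sqrt{\ln K}\rceil$ rows, independently of each other, of the feedback and of the other blocks. Then generate each $h_k$ with law $\nu=\gamma(\cdot\,|A_k)$ as follows.

1. If $\gamma(A_k)\ge1-\vartheta$, let $h_k$ be the first column of $G^H$ that lies in $A_k$. With probability at most $K^{-2}$ there is none. In that case, draw $h_k$ from $\nu$ and declare a *failure*.
2. If $\gamma(A_k)<e^{-t}/(K2^b)$, draw $h_k$ from $\nu$ and declare a failure.
3. Otherwise, every closed $A$ with $\nu(A)\ge e^{-t}$ has $\gamma(A)\ge e^{-B}$. Hence $\nu(A)\le\Pr\{\Lambda\text{ meets }A\}+e^{-t}$ for all closed $A$. By (T3), we can couple $h_k\sim\nu$ with $\Lambda$ so that $\Lambda$ covers $h_k$ except with probability $e^{-t}$. Declare a failure if it does not.

By (1), the expected number of failures per block is at most
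$$n_f=K^{-1}+e^{-t}+2Ne^{-t}/\vartheta\le4\vartheta. \tag{8}$$

The virtual receiver knows the common randomness, the feedback and all the variables just generated. It observes $\Lambda^{1/2}x$ and $Gx$ in independent unit noise, and also $y_k$ for each failing user.

It can produce an output with the correct law for every user. In case 1, it reads one entry of its second observation. In case 3, it takes the inner product of its first observation with $\Lambda^{-1/2}h_k$, which has norm at most one, and adds noise to reach unit variance. Each decoder thus has its original error probability, so the virtual receiver recovers all messages.

Let $Q$ be the second-moment matrix of $x$ given all the feedback and common randomness. Given these, $x$ is independent of the generated variables. By Fano's inequality and the Gaussian maximum-entropy bound, $C$ is at most the time average of
$$\mathbb E\ln\det(I+\Lambda Q)+\mathbb E\ln\det(I+GQG^H)+\sum_k\mathbb E\Big[\mathbf 1_{\{k\text{ fails}\}}\ln\big(1+\|h_k\|^2\operatorname{tr}Q\big)\Big]. \tag{9}$$

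The matrix $\Lambda$ is isotropic and independent of $Q$. By concavity of $\ln\det$, the first term averages to at most $\mathbb E\ln\det(I+\frac PM\Lambda)$. The second averages to at most $\lceil4\sqrt{\ln K}\rceil\ln(1+P)$.

For the third, put $Z_k=\|h_k\|\sqrt{\operatorname{tr}Q}$, whose average expectation is at most $\sqrt{MP}$. We have
$$\ln(1+Z_k^2)\le2\ln(1+Z_k)\le4\ln K+2(1+Z_k)/K^2.$$
Since $M\le K$, the third term is at most $4n_f\ln K+o(1)$. This is $o(1)$ by (8). ∎

## Appendix B: Proof of Lemma 4

Let $f(G)$ be the distance from $A$ to $\{G^H\alpha:\|\alpha\|\le1\}$. We first show that $f(G)\le B^{1/3}$ with probability at least $\varepsilon/4$.

*Splitting a point of $A$ into steps.* Let $n=\lceil\sqrt B\rceil$. Take $n$ independent vectors with law $\gamma$, and condition on the event that their sum divided by $\sqrt n$ lies in $A$. Call the resulting vectors $H_1,\dots,H_n$. Their joint law has divergence $\ln(1/\gamma(A))\le B$ from $\gamma^{\otimes n}$.

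Apply (T1) to each $H_j$ given its predecessors, and use the chain rule for divergence. This gives vectors $\xi_j\sim\gamma$, each independent of the past, such that
$$H_j=\xi_j+u_j+e_j,\qquad\sum_j\big(\mathbb E\|u_j\|^2+\mathbb E\|e_j\|^2\big)\le B.$$
Here $u_j$ is the conditional mean of $H_j$ given the past, and the $e_j$ are martingale differences.

*Realizing a step with Gaussian rows.* Let $\ell_j=\lfloor\|u_j\|^2\rfloor+1$. Let $\hat u$ be a unit vector with $u_j=\|u_j\|\hat u$, and put $\Pi=I-\hat u\hat u^H$. Draw $g\sim\mathcal{CN}(0,I_{\ell_j})$ and a Gaussian $\ell_j\times M$ matrix $G'$, independently of everything else. Set
$$\alpha_j=g/\|g\|,\qquad G_j=g\hat u^H+\alpha_j\xi_j^H\Pi+(I-\alpha_j\alpha_j^H)G'\Pi.$$
Given the past, $G_j$ is a Gaussian matrix, and $G_j^H\alpha_j=\|g\|\hat u+\Pi\xi_j$. Hence
$$d_j:=\xi_j+u_j-G_j^H\alpha_j=\big(\|u_j\|-\|g\|+\hat u^H\xi_j\big)\hat u.$$
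Since $0\le\sqrt{\ell_j}-\|u_j\|\le1$ and $\mathbb E(\|g\|-\sqrt{\ell_j})^2\le1$, we get $\mathbb E\|d_j\|^2\le5$.

Each $\ell_j$ is determined by the past. Stacking $G_1,\dots,G_n$ and appending fresh rows therefore gives an i.i.d. Gaussian sequence of rows. Let $G$ consist of its first $\lceil(1+2\varepsilon)B\rceil$ rows.

By Markov's inequality, $\sum_j\|u_j\|^2\le(1+\varepsilon)B$ with probability at least $\varepsilon/2$. On this event, for large $B$, all the $G_j$ are part of $G$. The stacked vector $\alpha=(\alpha_j)_j/\sqrt n$, padded with zeros, has unit norm, and
$$\frac1{\sqrt n}\sum_jH_j-G^H\alpha=\frac1{\sqrt n}\sum_j(e_j+d_j).$$
The right side has second moment at most $2B/n+10n=O(\sqrt B)$. Its norm exceeds $B^{1/3}$ with probability $O(B^{-1/6})$, and the claim follows.

*Concentration.* The function $f$ is 1-Lipschitz. By (T2), its median is at most $2B^{1/3}$ for large $B$. Thus $f\le\rho:=2B^{1/3}+\sqrt t$ with probability at least $1-e^{-t}$. On this event, some $h\in A$ satisfies, for all $x$,
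$$|h^Hx|^2\le(\|Gx\|+\rho\|x\|)^2\le\frac{\|Gx\|^2}{1-\varepsilon}+\frac{\rho^2\|x\|^2}{\varepsilon}=x^H\Lambda x.\qquad∎$$

## Appendix C: The Spectrum of the Virtual Receiver

Fix $\beta>0$. For $\tau\in(e^{-\beta},1]$, let $r(\tau)$ be the root in $(1,\infty)$ of
$$r-1-\ln(r\tau)=\beta.$$
The function $r(\tau)$ is continuous and increasing. Put $\lambda_+=r(1)$.

**Lemma 6:** There is a probability measure $\mu$ on $[0,\lambda_+]$ with $\int\ln(1+P\lambda)\,d\mu=\Psi(\beta,P)$ and with the following property. For each $\tau\in(e^{-\beta},1)$ other than $1/(1+\beta)$, some continuous real function $\varphi$ on $[0,\lambda_+]$ satisfies
$$\int\varphi\,d\mu=\sqrt{1-\tau},\qquad\int\varphi^2d\mu=1,\qquad\int\frac{\varphi^2}{\lambda+\varepsilon}\,d\mu\le\frac1{r(\tau)}\quad\text{for all }\varepsilon>0. \tag{10}$$

*Proof:* Let $w(x)$ be the value at time $\beta$ of the solution of $\dot w=w/(1+w)$ started at $x$. This is the flow that defines the monotone Poisson law [18].

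If $\operatorname{Im}x>0$, the imaginary part increases along the flow and $|\dot w|\le1+1/\operatorname{Im}x$. So $w$ is a holomorphic self-map of the upper half-plane with $w(x)/x\to1$ as $x\to i\infty$. By Nevanlinna's representation,
$$\frac1{w(x)}=\int\frac{d\mu(\lambda)}{\lambda+x}$$
for a probability measure $\mu$ on $\mathbb R$.

For real initial values, $w+\ln|w|$ grows at unit speed. If $x>0$ or $x<-\lambda_+$, the solution therefore avoids $0$ and $-1$ up to time $\beta$. Hence $1/w$ extends holomorphically across these two rays and is real on them. By Stieltjes inversion, $\mu$ is supported on $[0,\lambda_+]$.

On the two rays, put $v=x/w$ and $s=w-x$. Then $s=\beta+\ln v$, and differentiation gives $v'=(1-v)/(1+w)$. The values of $v$ include all of $(e^{-\beta},\lambda_+)\setminus\{1\}$. Since $v=\int x(\lambda+x)^{-1}d\mu$, we obtain
$$\int\frac{\lambda\,d\mu}{\lambda+x}=1-v,\qquad\int\frac{\lambda\,d\mu}{(\lambda+x)^2}=v',\qquad\int\frac{\lambda^2\,d\mu}{(\lambda+x)^2}=1-v-xv'=(1+s)v'.$$

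For $x=1/p>0$ we have $1/v=1+sp$, so $s$ solves (2). Moreover, $\int\lambda(1+p\lambda)^{-1}d\mu=x(1-v)=sv=\psi$. Integrating over $p\in(0,P)$ proves the first assertion.

Given $\tau$, choose $x$ with $v=\tau r(\tau)$. Then $1+s=r(\tau)$ and $(1-v)^2=v'(1+s-v)=v'r(\tau)(1-\tau)$. The function
$$\varphi(\lambda)=\frac{|\lambda/(\lambda+x)|}{\sqrt{v'r(\tau)}}$$
therefore satisfies (10). ∎

## Appendix D: Proof of Lemma 5

We build a covered point two coordinates at a time. The next lemma shows that each step leaves a slice with almost the same relative measure as the set we started from.

**Lemma 7:** Fix $\beta>0$ and $\delta\in(0,1)$. There is $\theta_0>0$ such that the following holds for all large $n$. Let $\kappa\in[e^{-\beta},1]$, and let $A$ be a closed subset of the unit sphere of $\mathbb C^n$ with $\sigma(A)\ge\kappa^n$. Then there are $\theta\in[\theta_0,\delta]$, $\tau\in[\kappa-\delta,1]$ and a unit vector $e$ with this property.

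If $\xi$ is a uniform unit vector in $e^\perp$, then with probability at least $e^{-\delta\theta n}$ there is $\alpha\in\mathbb C^2$, within distance $\delta\sqrt\theta$ of $\sqrt\theta\,(\sqrt{1-\tau},\sqrt\tau)$, for which the slice
$$\big\{w\perp e,\xi:\ \|w\|=1,\ \ \alpha_1e+\alpha_2\xi+\sqrt{1-\|\alpha\|^2}\,w\in A\big\}$$
has measure at least $\sigma(A)e^{-\delta\theta n}$ in its sphere.

*Proof:* Let $\eta>0$ be small. Constants in $O(\cdot)$ depend only on $\beta$, and $o(\cdot)$ refers to $n\to\infty$. We use the fact that $\sigma\{\operatorname{Re}\langle x,u\rangle\ge\rho\}\le(1-\rho^2)^{n-1}$ for unit $u$ and $\rho\in[0,1]$.

*a) Choosing a scale and a center.* Let $\nu=\sigma(\cdot\,|A)$. Let $\rho(t)$ be the supremum of those $\rho$ for which $\nu\{\operatorname{Re}\langle x,u\rangle\ge\rho\}\ge e^{-tn}$ for some unit $u$. For large $n$, this is nondecreasing in $t$ with values in $[0,1]$ at the finitely many points used below.

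By the pigeonhole principle, some $\theta=\eta^{2i+1}$ with $1\le i\le\lceil\eta^{-2}\rceil$ satisfies $\rho(\theta/\eta)\le\rho(\eta\theta)+\eta^2$. Put $\rho=\max\{0,\rho(\eta\theta)-\eta^2\}$, and choose $u$ so that
$$A_1=A\cap\{\operatorname{Re}\langle x,u\rangle\ge\rho\}$$
has $\nu(A_1)\ge e^{-\eta\theta n}$. The cap bound gives $\tau:=1-\rho^2\ge\kappa-O(\eta)$.

Every cap of height $\rho+3\eta^2$ has $\nu$-measure below $e^{-\theta n/\eta}$. Let $z$ be a unit vector with $\operatorname{Re}\langle z,u\rangle=0$. A point of $A_1$ with $\operatorname{Re}\langle x,z\rangle\ge3\eta$ lies in such a cap, centered in the direction of $\rho u+3\eta z$, because $\sqrt{\rho^2+9\eta^2}\ge\rho+3\eta^2$. Hence
$$\nu\{\operatorname{Re}\langle x,z\rangle\ge3\eta\mid A_1\}\le e^{-\theta n/(2\eta)}. \tag{11}$$

Taking $z=\pm iu$ in (11), we see that $|\langle x,u\rangle-\rho|\le4\eta$ on all but an $o(1)$ fraction of $A_1$. By averaging, there is a unit $z\perp u$ such that $|\langle x,z\rangle|\le n^{-1/4}$ on all but an $o(1)$ fraction of $A_1$. Fix this $z$, and let $A_2\subset A_1$ be the set where both bounds hold.

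For $x\in A_2$, the projection of $x$ onto $\{u,z\}^\perp$ has squared norm $\tau+O(\eta)$. Let $\hat x$ be its direction. By (11), two independent uniform points of $A_2$ satisfy $\operatorname{Re}\langle\hat x,\hat x'\rangle\le O(\eta)$, except with probability $2e^{-\theta n/(2\eta)}$.

*b) Second moment.* Let $\zeta$ be a uniform unit vector in $\{u,z\}^\perp$. Let $Z$ be the fraction of $x\in A_2$ for which $\langle\hat x,\zeta\rangle-\sqrt\theta$ has real and imaginary parts in $[0,n^{-1/2}]$. The density of $\langle\hat x,\zeta\rangle$ at $y$ is $\frac{n-3}\pi(1-|y|^2)^{n-4}$, so
$$\mathbb EZ=(1-\theta)^ne^{-o(n)}.$$
If both $x$ and $x'$ are counted, then $\operatorname{Re}\langle\hat x+\hat x',\zeta\rangle\ge2\sqrt\theta$. The cap bound and the last estimate of part a) give
$$\mathbb EZ^2\le2e^{-\theta n/(2\eta)}+e^{-2\theta(1-O(\eta))n}\le(\mathbb EZ)^2e^{O(\eta)\theta n}.$$
By the Paley–Zygmund inequality, $Z\ge\mathbb EZ/2$ with probability at least $e^{-O(\eta)\theta n}$.

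*c) Slicing.* Put $e=\sqrt\theta\,u+\sqrt{1-\theta}\,z$, and let $e'$ be a unit vector in the span of $u,z$ that is orthogonal to $e$. A uniform unit vector in $e^\perp$ has the form $\xi=\sqrt{1-|y|^2}\,\zeta+ye'$. Here $y$ is independent of $\zeta$, and $|y|\le n^{-1/4}$ with probability $1-o(1)$.

On this event and the event of part b), the points counted by $Z$ have total $\sigma$-measure at least $\sigma(A)e^{-(1+O(\eta))\theta n}$. Their coordinates $\alpha=(\langle x,e\rangle,\langle x,\xi\rangle)$ are within $O(\eta)\sqrt\theta$ of $\sqrt\theta\,(\sqrt{1-\tau},\sqrt\tau)$.

On the whole sphere, $\|\alpha\|^2$ has the $\mathrm{Beta}(2,n-2)$ law, so such coordinates have probability at most $e^{-(1-O(\eta))\theta n}$. Given $\alpha$, the remaining component is uniform on its sphere. Hence one of these slices has measure at least $\sigma(A)e^{-O(\eta)\theta n}$. It remains to take $\eta$ small enough in terms of $\delta$ and $\beta$. ∎

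*Proof of Lemma 5:* Choose $\lambda_1,\dots,\lambda_M\in[0,\lambda_+]$ whose empirical law converges to the measure $\mu$ of Lemma 6. Let $U$ be Haar unitary, and put
$$D=\operatorname{diag}\big((\lambda_i+\varepsilon)^{-1}\big),\qquad\Lambda=(1+\varepsilon)M\,UD^{-1}U^H,\qquad\|x\|_U=\|D^{1/2}U^Hx\|.$$
The determinant bound follows from Lemma 6 and the inequality $\ln(1+P(1+\varepsilon)(\lambda+\varepsilon))\le\ln(1+P\lambda)+\varepsilon(1+P)$. It remains to show that $\Lambda$ meets $A$.

*i) Reduction to a sphere:* Fix $\beta''\in(\beta',\beta)$. The density of $\|h\|^2/M$ at $r$ is at most $\sqrt M\,r^{-1}e^{-M(r-1-\ln r)}$. Its mass outside a suitable fixed compact interval of $(0,\infty)$ is at most $\gamma(A)/2$. By Fubini's theorem, for large $M$ there is $r$ such that
$$A_0=\{x:\|x\|=1,\ \sqrt{rM}\,x\in A\}$$
has $\sigma(A_0)\ge\kappa^M$, where $\ln\kappa=r-1-\ln r-\beta''$. Then $\kappa\in[e^{-\beta''},1]$ and $r\le r(\kappa)$. It suffices to show that, with probability at least $1-e^{-cM}$,
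$$f(U):=\min_{x\in A_0}\|x\|_U\le\sqrt{(1+\varepsilon)/r(\kappa)}. \tag{12}$$

*ii) Revealing $U$ step by step:* Fix a small $\delta$, and put $\delta'=3\delta\ln(1/\delta)$. Fix also a finite $\delta^2$-net of $(e^{-\beta},1)$ that avoids $1/(1+\beta)$. Start with the set $A_0$ and with $R_1=1$. Step $j$ has four parts.

1. Apply Lemma 7 to the current set, in the orthogonal complement of the earlier vectors $e_i,\xi_i$. This gives $\theta_j,\tau_j,e_j$. Round $\tau_j$ to a point $\tau_j'$ of the net. Let $\varphi_j$ satisfy (10) for $\tau_j'$, and put $\Phi_j=\operatorname{diag}(\varphi_j(\lambda_i))$.
2. Reveal $g_j=U^He_j$. Let $g_j'$ be the normalized component of $\Phi_jg_j$ orthogonal to $g_j$ and to all earlier $g_i,g_i'$.
3. Reveal $\xi_j=Ug_j'$.
4. If the event of Lemma 7 occurs, with coordinates $\alpha^{(j)}$, pass to the slice and set $R_{j+1}=R_j(1-\|\alpha^{(j)}\|^2)$.

By the invariance of Haar measure, each of $g_j$ and $\xi_j$ is conditionally uniform on the unit sphere of the complement of the vectors already revealed on its side.

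Stop when $R_{j+1}\le\delta$. Since $\|\alpha^{(j)}\|^2=\theta_j(1+O(\delta))$, we have
$$\sum_j\theta_j\le3\ln(1/\delta),\qquad\sum_jR_j\theta_j\le1+O(\delta).$$
The number of steps is thus bounded independently of $M$. Every slice has measure at least $\kappa^Me^{-\delta'M}$. For small $\delta$, Lemma 7 therefore stays applicable, and $\tau_j'\ge\kappa-O(\delta')$.

A uniform unit vector in a subspace of bounded codimension is asymptotically orthogonal to any given bounded vector. Its quadratic form in a bounded matrix concentrates at the normalized trace. By (10), the following hold with conditional probability $1-o(1)$ at step $j$:
$$\Phi_jg_j=\sqrt{1-\tau_j'}\,g_j+\sqrt{\tau_j'}\,g_j'+o(1),$$
$$\|D^{1/2}\Phi_jg_j\|^2\le\frac1{r(\tau_j')}+o(1),\qquad\langle D\Phi_jg_j,\Phi_ig_i\rangle=o(1)\quad(i<j).$$
We count step $j$ as successful if these relations and the event of Lemma 7 hold. This has conditional probability at least $\frac12e^{-\delta\theta_jM}$. Backward induction over the steps shows that, for large $M$, any event implied by the success of all steps has probability at least $e^{-2\delta'M}$.

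*iii) The resulting point:* Suppose that all steps succeed. A point of the last slice gives $x\in A_0$ with
$$U^Hx=\sum_j\sqrt{R_j}\big(\alpha^{(j)}_1g_j+\alpha^{(j)}_2g_j'\big)+O(\sqrt\delta)=\sum_j\sqrt{R_j\theta_j}\,\Phi_jg_j+O(\sqrt\delta).$$
In the second equality, the error from step $j$ has norm $O(\delta)\sqrt{R_j\theta_j}$. Up to $o(1)$, these errors lie in mutually orthogonal planes, so their sum is $O(\delta)$.

We have $\|D\|\le1/\varepsilon$, and $r(\cdot)$ is increasing and uniformly continuous. Consequently,
$$\Pr\big\{f(U)\le r(\kappa)^{-1/2}+\Delta(\delta)\big\}\ge e^{-2\delta'M},$$
where $\Delta(\delta)\to0$ as $\delta\to0$, uniformly in $A$ and for fixed $\varepsilon$.

*iv) Concentration:* The function $f$ is $\varepsilon^{-1/2}$-Lipschitz. By the lower tail in (T2),
$$\mathbb Ef\le r(\kappa)^{-1/2}+\Delta(\delta)+O\big(\sqrt{\delta'/\varepsilon}\big).$$
Since $r(\kappa)\le\lambda_+$, we can choose $\delta$ so small that this is below the right side of (12) by a fixed positive amount. The upper tail in (T2) now gives (12) with probability at least $1-e^{-cM}$. ∎
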